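\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}

\title{Universality of the sample genealogy\\ in general critical branching populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Achaz, Delaporte and Lambert computed the genealogy of a Bernoulli sample from a critical birth-death process, conditioned on the size $n$ of the sample. We prove that the same law holds asymptotically in general critical (Crump--Mode--Jagers) populations with finite offspring variance, where litters may have any size and reproduction may depend arbitrarily on age and lifetime. The sample size may be bounded or not, and the sampling probability is arbitrary, complete sampling included. Within this class, the result holds if and only if the lifetime $L$ satisfies $t^2\P(L>t)\to0$.

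We then give the time of origin an improper prior of order $t^{-i}$, for any real $i\ge0$. If lifetimes have finite variance, universality holds as soon as the offspring number has a moment of order $\max(2,i+1)$, and this order cannot be lowered. The Poisson limits of large genealogies, and their embedding in a single point measure, extend to all these populations. The proofs rest on a local limit theorem for general branching processes.
\end{abstract}

\noindent\textit{AMS Classification:} 60J80, 92D10 (Primary), 60F05, 60G55, 60K05 (Secondary)

\section{Introduction}

Branching processes provide models for the genealogy of a sample when the size of the population cannot be assumed constant. In \cite{ADL}, Achaz, Delaporte and Lambert sample each individual of a critical birth-death process with a fixed probability and condition on obtaining $n$ individuals. They find that the node depths of the sample are i.i.d.\ with an explicit law. They then randomize the time of origin with the priors $t^{-i}$ and let $n\to\infty$, extending results of Popovic \cite{Pop} and of Aldous and Popovic \cite{AP}. These computations use the independence of the node depths of the whole population, which is generally lost when individuals have litters or an age-dependent fertility. Popovic remarked in \cite{Pop} that her limit should nevertheless hold for every critical branching process with finite offspring variance. Our aim is to determine when it does, for samples of any size and with or without a prior.

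Exact formulae are available for binary populations whose birth rate does not depend on age \cite{LS,Lam}. Beyond them, genealogies have mostly been studied conditionally on survival or on a lower bound for the population size. See \cite{FS,Sag95} for reduced trees, \cite{HJR,BFS} for uniform samples of fixed size, and \cite{HP} for convergence to the continuum random tree. Hong, Ji and Vatutin \cite{HJV} condition a Bellman--Harris process on being positive and below a given threshold.

Conditioning on an exact and large size is a local problem. For Galton--Watson processes the local limit theorem is due to Kesten, Ney and Spitzer \cite{KNS}, and to Nagaev and Vakhtel \cite{NV} under finite variance alone. Xia and Zhang \cite{XZ} recently treated varying environments. Topchii \cite{Top82} proved it for lattice Bellman--Harris processes, assuming a third moment for the lifetime and a moment $\nu^2\log\nu$ for the offspring number $\nu$. These theorems concern the size of the population only, but they also cover sizes small compared with time, which we do not. We know of no such theorem for general branching processes, and of no universality result under the priors of \cite{AP,ADL}.

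We define the populations in Section \ref{s:pop} and the sample in Section \ref{s:sample}, and we summarize the results in Section \ref{s:outline}.

\subsection{General critical branching populations}\label{s:pop}

Each individual has a lifetime $L\in(0,\infty)$ and gives birth to $\nu$ children at ages $0<\tau_1\le\dots\le\tau_\nu\le L$. Put $\xi=\sum_j\delta_{\tau_j}$ and $\mu=\E\xi$. The \emph{lives} $(L,\xi)$ of different individuals are i.i.d., and nothing is assumed about the dependence between $L$ and $\xi$. The founder is born at time $0$. An individual born at time $s$ is alive during $[s,s+L)$, and $Z_t$ is the number of individuals alive at time $t$. The \emph{clade} of an individual consists of herself and her descendants. The following assumption is in force throughout.

\medskip
\noindent\textbf{Assumption A.}
\begin{enumerate}[({A}1)]
\item $\E\nu=1$, $\sigma^2:=\operatorname{Var}\nu\in(0,\infty)$, $a:=\E\sum_j\tau_j<\infty$ and $\E L<\infty$.
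\item Either $\mu$ is nonlattice, or $L$ and the $\tau_j$ are integers and $\mu$ has span $1$.
\item For some $s_*\ge0$, the differences between the possible values of $Z_{s_*}$ have greatest common divisor $1$.
\end{enumerate}

Condition (A3) only excludes obstructions such as $Z_t$ being even for all large $t$. It is not needed when the sampling probability stays away from $1$ (see the proof of Lemma \ref{l:kill}). We will also consider the following condition.

\medskip
\noindent\textbf{Assumption B.} $t^2\,\P(L>t)\to0$ as $t\to\infty$.
\medskip

The results depend on the law of a life only through
\[
b:=\frac{\sigma^2}{2a}\qquad\text{and}\qquad m:=\frac{\E L}{a}.
\]

\subsection{Conditioning on the size of the sample}\label{s:sample}

At time $t$, each living individual is sampled independently with probability $q\in(0,1]$. Let $S_t$ be the size of the sample and $c_t(n)=\P(S_t=n)$. We call $t-s$ the \emph{depth} of time $s$.

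Order the individuals so that a mother precedes her descendants and the clades of her children are listed from the youngest to the oldest, ties being broken by the labels $j$. The lineage of an individual is, at time $s$, the youngest of her ancestors (herself included) born by time $s$. Two individuals diverge when their lineages first differ. This happens at the birth of a child of their last common ancestor. On $\{S_t=n\}$, let $H_k$ be the depth at which the $k$-th and $(k+1)$-th sampled individuals diverge. The $k$-th and $l$-th then diverge at depth $\max(H_k,\dots,H_{l-1})$, so that $(H_k)_{k<n}$ determines the tree of the sample. We write $\P_n^t=\P(\,\cdot\mid S_t=n)$ and set
\[
p:=qmb,\qquad M:=n/p,\qquad c^*_t(n):=\frac pb\,\frac{(pt)^{n-1}}{(1+pt)^{n+1}} .
\]
The number $M$ is the time a surviving population needs to produce a sample of size about $n$.

Under $\P_n^{*,t}$, let $H_1^*,\dots,H^*_{n-1}$ be i.i.d.\ with density
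\begin{equation}\label{e:ref}
s\longmapsto\frac{1+pt}{pt}\,\frac p{(1+ps)^2}\,\one_{(0,t)}(s).
\end{equation}
For the birth-death process with unit rates, $b=m=1$, and \cite[Th.~2.1]{ADL} says that $(H_k)$ has exactly this law. For real $i\in[0,n)$, let $\P_n^{*,(i)}$ be the law under which $T^*$ has density proportional to $t^{-i}c_t^*(n)$ and, given $T^*=t$, $(H^*_k)$ has law $\P_n^{*,t}$. For integer $i$ this is the posterior law of \cite[Prop.~2.6]{ADL}.

Limits are taken along arbitrary sequences of parameters, so that they are uniform. The constants $c,C$ may depend on the law of a life, on the prior and on the bounds implicit in $t\asymp M$, but not on $n$, $q$ or $t$.

\subsection{Outline and main results}\label{s:outline}

\subsubsection{Universality}

Section \ref{s:univ} contains the two main results (Theorems \ref{t:fixed} and \ref{t:prior}).

\begin{theorem*}
Let $M\to\infty$, with no other restriction on $q$ or on $n\ge2$. In each of the following cases, the sample can be coupled with the corresponding birth-death genealogy so that $\max_k|H_k-H_k^*|/M\to0$ in probability.
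\begin{enumerate}[\upshape a)]
\item The time of origin is $t\asymp M$, and Assumption B holds.
\item The time of origin has a prior of order $t^{-i}$ with $0\le i<n$, and $\E L^2+\E\nu^{i+1}<\infty$.
\end{enumerate}
\end{theorem*}

In particular, finite variances suffice for the uniform and the log-uniform priors.

\subsubsection{Large samples and mutations}

In Section \ref{s:cor} we deduce that the Poisson limits of \cite{Pop,AP,ADL} are universal. For bounded $n$, we also show that mutations at birth produce asymptotically the frequency spectrum of Poissonian mutations on the birth-death genealogy.

\subsubsection{Sharpness}

In Section \ref{s:sharp} we prove that Assumption B is necessary in a). Thus Popovic's prediction holds exactly under this condition, and finite offspring variance alone is not enough. In b), the order $i+1$ cannot be lowered, and for $i=0$ the condition $\E L^2<\infty$ cannot be replaced by Assumption B. The third model of \cite{ADL}, with an infinite time of origin, is not universal under finite variances.

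We keep the law of a life fixed, so that the triangular arrays of splitting trees of \cite[Sec.~1.1]{ADL} are not covered. We do not study expected frequency spectra. The analytic estimates are proved in the Appendix.

\section{Universality of the genealogy of a sample}\label{s:univ}

Write $f_t(z)=\E z^{S_t}$.

\subsection{Deterministic origin}

\begin{theorem}\label{t:fixed}
Suppose that Assumptions A and B hold. Let $n\ge1$, $q\in(0,1]$ and $t$ vary so that $M\to\infty$ and $t\asymp M$.
\begin{enumerate}[\upshape a)]
\item We have $c_t(n)\sim c_t^*(n)$.
\item The laws $\P_n^t$ and $\P_n^{*,t}$ can be coupled so that $\max_{k<n}|H_k-H_k^*|/M\to0$ in probability.
\end{enumerate}
\end{theorem}

For $q=1$, part a) is the local limit theorem $\P(Z_t=n)\sim(mb^2t^2)^{-1}e^{-n/(mbt)}$ for $n\asymp t$.

\begin{proof}
By passing to subsequences, we may assume that $t/M\to x_*\in(0,\infty)$ and that $n$ is constant or tends to infinity. Let $n_\infty$ be its limit.

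a) Suppose that $n$ is constant. Then $pt\to nx_*$, and \eqref{e:yaglom} gives
\[
t(1-f_t(z))\longrightarrow\frac{(1-z)nx_*}{b\,(1+(1-z)nx_*)},\qquad|z|<1 .
\]
The left side is bounded uniformly in $z$, so the coefficients of $z^n$ converge. This is the claim.

Suppose that $n\to\infty$, and put $z=e^{-w/n}$ with $\operatorname{Re}w>0$. By \eqref{e:yaglom}, $t(1-f_t(z))\to x_*w/(b(1+x_*w))$. These functions of $w$ are locally bounded, since $|1-f_t(z)|\le Cq|1-z|$. By Vitali's theorem we may differentiate twice, and we get, locally uniformly in $w$,
\[
tn^{-2}f_t''(z)\longrightarrow\frac{2x_*^2}{b(1+x_*w)^3}.
\]
Cauchy's formula reads
\[
n(n-1)c_t(n)=\frac1{2\pi}\int_{-\pi}^{\pi}f_t''(z)z^{2-n}\,d\theta,\qquad z=e^{-1/n+\ii\theta}.
\]
Since $t/n\asymp1/q$, Proposition \ref{p:key}\,a) shows that the range $|\theta|\ge R/n$ contributes $O(R^{-1/5})+o(1)$ to $tn\,c_t(n)$. Therefore
\[
tn\,c_t(n)\longrightarrow\frac1{2\pi}\int_\R\frac{2x_*^2\,e^{1+\ii y}}{b(1+x_*(1+\ii y))^3}\,dy=\frac{e^{-1/x_*}}{bx_*},
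\]
which is also the limit of $tn\,c_t^*(n)$.

\medskip
b) We compare the two genealogies on a grid of depths. Fix $0<x_1<\dots<x_d<x_{d+1}=x_*$. For $j\le d$, let $\mathcal L_j$ be the set of individuals born after time $t-x_jM$ to a mother born by that time. Given the lives of the individuals born by that time, the clades of the members of $\mathcal L_j$ are independent copies of the population; this is the branching property on stopping lines \cite{Jag}. Call an individual \emph{visible} if her clade contains a sampled individual.

Choose $\eta\to0$ with $M^2\P(L>\eta M)\to0$. Let $\mathcal G$ be the event that every individual born by time $t-x_1M$ has a lifetime at most $\eta M$. The expected number of births up to time $t$ is $O(M)$, so $\P(\mathcal G^c)=o(1/M)$. On $\mathcal G$, the members of $\mathcal L_j$ are born at depths $(x_j+o(1))M$, and each sampled individual has exactly one ancestor in each $\mathcal L_j$. The founder and the visible members of $\mathcal L_d,\dots,\mathcal L_1$ then form a plane tree $\Theta$.

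\emph{The tree $\Theta$.} By Lemma \ref{l:surv}, an individual born at depth $(x_j+o(1))M$ is visible with probability $(\lambda_j+o(1))/M$, where $1/\lambda_j=b(x_j+1/n_\infty)$. Consider a population founded at depth $(x_{j+1}+o(1))M$, and let $D$ be its number of visible members of $\mathcal L_j$. By \eqref{e:line} and monotonicity in $\lambda$,
\[
M(1-\E y^D)\longrightarrow\frac{(1-y)\lambda_j}{1+(1-y)b\lambda_j(x_{j+1}-x_j)},\qquad0\le y\le1 .
\]
Up to probability $o(1/M)$, the founder is visible exactly when $D\ge1$. Given this event, $D$ thus converges in law to a geometric variable on $\{1,2,\dots\}$ with mean $(x_{j+1}+1/n_\infty)/(x_j+1/n_\infty)$. Given which members of $\mathcal L_j$ are visible, their clades are independent and conditioned on being visible. By induction on the levels, the law of $\Theta$ given $S_t>0$ converges to that of a branching tree with these geometric offspring laws.

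\emph{The sizes of the leaves.} Call size of a leaf of $\Theta$ the number of sampled individuals in her clade. Condition on the lives of the individuals born by time $t-x_1M$ and on the set of visible members of $\mathcal L_1$. On $\mathcal G$, the sizes are then independent, with laws $\P(S_s\in\cdot\mid S_s>0)$ for some $s=(x_1+o(1))M$. For each $\delta>0$, part a) and Lemma \ref{l:surv} give
\[
\P(S_s=k\mid S_s>0)\sim\frac{(px_1M)^{k-1}}{(1+px_1M)^k}\qquad\text{uniformly in }\delta n\le k\le n .
\]

\emph{Comparison.} Take i.i.d.\ variables $H_k^*$ with tail $1/(1+ps)$, and let $S^*$ be the index of the first one larger than $t$. Given $S^*=n$, the first $n-1$ of them have law $\P_n^{*,t}$. Moreover
\[
\P(S^*=n)=\frac{(pt)^{n-1}}{(1+pt)^n}\sim\P(S_t=n\mid S_t>0).
\]
For each $j\le d$, cut $\{1,\dots,S^*\}$ into blocks at the indices $k$ with $H_k^*>x_jM$. These nested blocks form a branching tree with geometric offspring laws, whose means converge to those found above. The sizes of the smallest blocks are i.i.d.\ geometric with mean $1+px_1M$.

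Consequently, the probability under $\P_n^t$ that $\mathcal G$ holds, that $\Theta$ equals a given tree, and that its leaves have given sizes, is equivalent to the probability of the same configuration under $\P_n^{*,t}$. This is uniform over sizes that are all at least $\delta n$.

Under $\P_n^{*,t}$ the events $\{H_k^*>x_1M\}$ are independent and have probability at most $C/n$. So the number of blocks is tight, and a block smaller than $\delta n$ occurs with probability $O(\delta)$. The configurations just compared therefore carry all but an arbitrarily small part of the mass of $\P_n^{*,t}$. It follows that the two models can be coupled so that, with probability tending to $1$, $\mathcal G$ holds and the nested partitions of $\{1,\dots,n\}$ coincide.

On this event, $H_k^*$ and the birth depth of the last common ancestor of the $k$-th and $(k+1)$-th sampled individuals lie in the same closed cell of the grid $0,x_1M,\dots,x_dM,t$. If this is the first cell, it also contains $H_k$. Otherwise, $H_k$ is within $\eta M$ of that birth depth. Hence $\max_k|H_k-H_k^*|/M$ is at most the mesh of $(0,x_1,\dots,x_{d+1})$ plus $o(1)$. The mesh being arbitrary, b) follows.
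\end{proof}

\subsection{Origin drawn from a prior}

Let $i\ge0$ be real, and let $g\ge0$ be measurable and locally bounded on $[0,\infty)$, with $g(t)\sim t^{-i}$ as $t\to\infty$. Under $\P_n^g$, the time of origin $T$ has density proportional to $g(t)c_t(n)$ and, given $T=t$, the population has law $\P_n^t$. We ask $g$ to be bounded near $0$ because $t^{-i}c_t(n)$ need not be integrable there when litters are allowed.

\begin{theorem}\label{t:prior}
Suppose that Assumption A holds and that $\E L^2+\E\nu^{i+1}<\infty$. Let $n\ge2$ and $q\in(0,1]$ vary so that $n>i$ and $M\to\infty$. Then
\[
\int_0^\infty g(t)c_t(n)\,dt\sim\int_0^\infty t^{-i}c_t^*(n)\,dt\asymp\frac{M^{-i}}n .
\]
Moreover, $\P_n^g$ and $\P_n^{*,(i)}$ can be coupled so that $\P(T\neq T^*)\to0$ and $\max_{k<n}|H_k-H_k^*|/M\to0$ in probability.
\end{theorem}

\begin{proof}
Put $K=\lfloor i\rfloor+2\le n+1$. With $x=t/M$,
\begin{equation}\label{e:cstar}
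c_t^*(n)=\frac1{bnM}\,x^{-2}\Big(1+\frac1{nx}\Big)^{-n-1}\le\frac C{nM}\min(x^{K-2},x^{-2}),
\end{equation}
and $c_t^*(n)\ge c/(nM)$ for $1\le x\le2$. Since $K-2-i>-1$, the integral of $t^{-i}c_t^*(n)$ is of order $M^{-i}/n$. The proportion of it coming from outside $[\eps M,RM]$ is uniformly small when $\eps$ is small and $R$ is large.

We have $g(t)\le C(1+t)^{-i}$. By parts b) and c) of Proposition \ref{p:key}, the integral of $g(t)c_t(n)$ outside $[\eps M,RM]$ is also an arbitrarily small multiple of $M^{-i}/n$ in the limit. On $[\eps M,RM]$, Theorem \ref{t:fixed}\,a) gives $g(t)c_t(n)\sim t^{-i}c_t^*(n)$ uniformly. This proves the first claim, and shows that the total variation distance between the laws of $T$ and $T^*$ tends to $0$. We conclude with Theorem \ref{t:fixed}\,b), which is uniform in $t\in[\eps M,RM]$.
\end{proof}

\section{Large samples and mutations at birth}\label{s:cor}

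\subsection{Results}

Let $\pi_n=\sum_{k<n}\delta_{(k/n,H_k/M)}$, seen as a measure on $[0,1]\times(0,\infty)$ with the vague topology. Let $\pi$ be a Poisson point measure with intensity $dl\,y^{-2}dy$ on this space, and $\pi^x$ its restriction to $\{y<x\}$. For the birth-death process, the next statement is due to \cite{Pop}, \cite{AP} and \cite[Th.~4.1 and 4.4]{ADL}.

\begin{corollary}\label{c:large}
Let $n\to\infty$, with any choice of $q\in(0,1]$.
\begin{enumerate}[\upshape a)]
\item In the setting of Theorem \ref{t:fixed}, if $t/M\to x\in(0,\infty)$, then $\pi_n$ converges in law to $\pi^x$.
\item In the setting of Theorem \ref{t:prior}, $(T/M,\pi_n)$ converges in law to $(1/\Gamma,\pi^{1/\Gamma})$, where $\Gamma$ is a Gamma$(i+1,1)$ variable independent of $\pi$. For integer $i$, this pair is distributed as the height of the $(i+1)$-th highest atom of $\pi$, together with the measure formed by the lower atoms.
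\end{enumerate}
\end{corollary}

Now let $\varphi\ge0$ be bounded and measurable. Suppose that, given the population, each individual independently acquires a new neutral mutation at birth with probability $\varphi(L)/M$. The frequency spectrum of the sample lists, for $1\le k<n$, the number of mutations carried by exactly $k$ sampled individuals.

\begin{corollary}\label{c:mut}
Fix $n\ge2$ in Theorem \ref{t:fixed} or \ref{t:prior}, and put $\gamma=\E[\nu\varphi(L)]/a$. The total variation distance between the law of the frequency spectrum and that of the spectrum produced by Poissonian mutations at rate $\gamma$ on the tree with depths $(H_k^*/M)$ tends to $0$.
\end{corollary}

\subsection{Proofs}

\begin{proof}[Proof of Corollary \ref{c:large}]
By the couplings, we may replace $(T,H)$ with $(T^*,H^*)$. If $t/M\to x$, then \eqref{e:ref} gives $n\P_n^{*,t}(H_1^*>yM)\to1/y-1/x$ for $0<y<x$. The $H_k^*$ being i.i.d., this yields a). By \eqref{e:cstar}, the density of $T^*/M$ converges to that of $1/\Gamma$, which is proportional to $x^{-i-2}e^{-1/x}$. This yields the convergence in b). Finally, the inverse heights of the atoms of $\pi$ form a Poisson process of rate $1$, and the last claim is its strong Markov property at the $(i+1)$-th point.
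\end{proof}

\begin{proof}[Proof of Corollary \ref{c:mut}]
It suffices to treat $t\asymp M$. Then $q\asymp c_t(n)\asymp1/M$, so events of probability $o(1/M)$ are negligible. In particular, we may assume that all individuals born by time $t$ have lifetimes $o(M)$.

Call an individual born by time $t$ \emph{atypical} if the sum of $\varphi(L)$ over her strict ancestors differs from $\gamma$ times her birth time by more than $\eps M$. Expected sums over lines of descent are computed with i.i.d.\ pairs $(\varphi(L),\tau)$ of law $\E\sum_j\delta_{(\varphi(L),\tau_j)}$, whose means are $a\gamma$ and $a$. By the strong law of large numbers, the expected number of atypical individuals with no atypical strict ancestor tends to $0$. Each of them is visible with probability at most $Cq$. So we may also assume that no atypical individual is visible.

Let $\Lambda_k$ be the total length of the branches subtending $k$ leaves in the tree of the sample. The mutation probabilities of the individuals whose clade contains exactly $k$ sampled individuals then add up to $\gamma\Lambda_k/M+O(\eps)+o(1)$, and each of them is $O(1/M)$. Since $\Lambda_k$ is a Lipschitz function of $(H_j)$, the result follows from the Poisson approximation for sums of independent Bernoulli variables and from the coupling.
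\end{proof}

\section{Sharpness of the hypotheses}\label{s:sharp}

\subsection{Results}

\begin{theorem}\label{t:nec}
Suppose that Assumption A holds and Assumption B fails. Then, for $q=1$, there are sequences $t\to\infty$ and $n\asymp t$ with $c_t(n)>0$ along which the coupling of Theorem \ref{t:fixed}\,b) does not exist.
\end{theorem}

\begin{proposition}\label{p:examples}
There are populations satisfying Assumptions A and B with each of the following properties.
\begin{enumerate}[\upshape a)]
\item For given reals $i>1$ and $2\le k<i+1$: $L=1$ and $\E\nu^k<\infty$, but for $q=1$ and $g(t)=(1+t)^{-i}$, $T/M\to0$ in probability under $\P_n^g$ along a sequence $n\to\infty$.
\item $\nu\le2$, but $\int_0^\infty c_t(2)\,dt=\infty$ for every $q$, so that the uniform prior has no posterior.
\item $\nu\le2$ and $\E L^2<\infty$, but for every $q$, $H_1\to\infty$ in probability under $\P_2^t$ as $t\to\infty$.
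\end{enumerate}
\end{proposition}

By contrast with c), the law \eqref{e:ref} has a proper limit as $t\to\infty$. That long-lived individuals can dominate small populations is a known phenomenon, due to Vatutin; see the accounts in \cite{HJV,Sag21}.

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{t:nec}]
Let $t\to\infty$ along a sequence with $\P(L>t)\ge2\alpha/t^2$, where $\alpha>0$. Since $\E\nu^2<\infty$, we can choose $\eps\to0$ with $\eps t\ge1$ and $\P(\nu>\eps t)=o(t^{-2})$. Using independent coins, mark individuals so that a marked one has $L>t$ and $\nu\le\eps t$, and each is marked with probability exactly $\alpha/t^2$. Call a marked individual \emph{isolated} if she is born by time $t/2$ and at most $\sqrt\eps\,t$ members of her clade are alive at time $t$. By Markov's inequality, the second requirement fails with conditional probability $O(\sqrt\eps)$.

Consider a clade founded at a time in $[t/8,t/4]$, and let $W$ be its number of isolated individuals. Then $\E W\ge c/t$. Any clade contains on average at most $C/t$ marked individuals born by time $t/2$. Classify the pairs of such individuals by their last common ancestor, who may be one of the two. This gives
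\[
\E W^2\le\frac Ct+Ct\,\sigma^2\Big(\frac Ct\Big)^2+Ct\cdot\frac\alpha{t^2}\cdot\eps t\cdot\frac Ct\le\frac Ct .
\]
Hence $\P(W\ge1)\ge c/t$. By \eqref{e:yaglom}, the same clade has at least $t$ members alive at time $t$ with probability at least $c/t$.

By \eqref{e:line}, with probability at least $c/t$, there are at least $3t$ individuals born after $t/8$ to mothers born by time $t/8$. The expected number of those born after $t/4$ is at most $Ct\mu((t/8,\infty))=o(1)$. So with probability at least $c/t$, at least $2t$ of them are born in $[t/8,t/4]$. Split these into two halves, and use one half for each of the two events above. We get
\[
\P(Z_t\ge t\text{ and some individual is isolated})\ge c/t .
\]
Since $\P(Z_t\ge yt)\le C/(yt)$ for all $y>0$, there is $n\in[t,Ct]$ such that an isolated individual exists with $\P_n^t$-probability at least $c$.

Set $H_0=H_n=\infty$. The living members of the clade of an isolated individual form a nonempty interval of the sample. This gives indices $k<k'\le k+\sqrt\eps\,t$ with $H_k,H_{k'}\ge t/2$. Under $\P_n^{*,t}$, each $H_k^*$ with $0<k<n$ exceeds $t/4$ with probability $O(1/t)$. So such a pair of indices, with threshold $t/4$, exists with probability $O(\sqrt\eps)\to0$. Since $M\asymp t$, this excludes the coupling.
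\end{proof}

\begin{proof}[Proof of Proposition \ref{p:examples}]
a) Take $L=\tau_j=1$ and $\P(\nu=2^l)=l^{-2}2^{-lk}$ for all large $l$. Put the remaining mass on $0$ and $1$ so that $\E\nu=1$. For $n=2^l$, the integral of $g(t)c_t(n)$ over $[1,2)$ is at least $3^{-i}l^{-2}n^{-k}$. By Theorem \ref{t:prior} for the uniform prior, its integral over $[\delta M,\infty)$ is $O(n^{-i-1})$, which is negligible in comparison.

b) and c) Let $\nu$ be uniform on $\{0,2\}$ and $\tau_j=1$. Let $L$ be an independent positive integer satisfying Assumption B, with $\P(L=1)>0$ and $\P(L=2)>0$. Let $t$ be large and $k\le t/2$. Consider the individuals of generation $k$ such that no strict ancestor is alive at time $t$, and no sister of the individual or of an ancestor is visible. By Lemma \ref{l:surv}, their expected number is at least $(1-C/t)^k\ge c$.

Requiring that such an individual be childless, alive at time $t$ and sampled, and summing over $k$, gives $c_t(1)\ge cqt\,\P(L>t)$. Requiring instead that she have $L\le t/2$ and two children whose clades each contain one sampled individual gives
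\[
c_t(2)\ge cq^2t^3\,\P(L>t)^2 .
\]
The choice $\P(L>t)\sim t^{-2}(\log t)^{-1/2}$ proves b).

The choice $\P(L>t)\sim t^{-17/8}$ gives $c_t(2)\ge cq^2t^{-5/4}$. On $\{S_t=2,\ H_1\le R\}$, the common ancestor is born at depth at most $R+1$, and no sister of hers or of one of her ancestors is visible. By Lemma \ref{l:green} with $z=0$ and $\mu=\delta_1$, this event has probability $O(t^{-3/2})$ for fixed $q$ and $R$. This proves c).
\end{proof}

\appendix
\section{Appendix}

Let $U=\sum_{k\ge0}\mu^{*k}$ be the mean measure of birth times. Renewal theory gives
\[
U([s,s+1])\le C,\qquad U([0,s])\sim s/a,\qquad\E Z_s=U*\P(L>\cdot)(s)\to m .
\]
We also have $U*\mu((\cdot,\infty))=1$, and $U*\one_{[0,\delta)}(s)\to\delta/a$, where $\delta=1$ in the lattice case. For a function $\phi$ vanishing on $(-\infty,0)$, put
\[
\phi_{[k]}=\sup_{[k,k+1)}|\phi|,\qquad\|\phi\|=\sum_{k\ge0}\phi_{[k]} .
\]
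A shift to the right at most doubles $\|\phi\|$. We set $f_s=1$ for $s<0$.

\subsection{The nonlinear renewal equation}

The first two lemmas are versions of the theorems of Yaglom and Kolmogorov, which are known for general branching processes; see \cite{Top87,Sag95,Sag21}. We prove them in the form we need.

Let $\chi(s)$ be a complex function of $s\ge0$ and of a life, with $|1-\chi|\le1$. Put $u(s)=1-\E\prod_x(1-\chi_x(s-t_x))$, where the product runs over the individuals $x$ with birth time $t_x\le s$. Then $u=0$ on $(-\infty,0)$, and $u=\mathcal F_\chi u$ on $[0,\infty)$, where
\[
\mathcal F_\chi y(s)=1-\E\Big[(1-\chi(s))\prod_j(1-y(s-\tau_j))\Big].
\]

We will use the following \emph{comparison principle}. Let $\chi,y_1,y_2$ take values in $[0,1]$, with $y_1=0$ on $(-\infty,0)$. Suppose that at each $s\ge0$, either $y_1\le y_2$, or both $y_1\le\mathcal F_\chi y_1$ and $y_2\ge\mathcal F_\chi y_2$. Then $y_1\le y_2$ everywhere. Indeed, $(y_1-y_2)^+\le\mu*(y_1-y_2)^+$, and $\mu^{*k}([0,s])\to0$ as $k\to\infty$.

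\begin{lemma}\label{l:scale}
Let $\chi$ depend on $N\to\infty$, with $|\chi(s)|\le C\zeta(s)/N$, where $\zeta(s)=\one_{\{L+1>s\}}+\xi((s,\infty))$. If $N\,U*\E\chi(Nx)\to\lambda$ locally uniformly in $x>0$, then $Nu(Nx)\to\lambda/(1+b\lambda x)$ locally uniformly in $x>0$.
\end{lemma}

\begin{proof}
Note that $\operatorname{Re}\lambda\ge0$. Since $\|\E\zeta\|<\infty$, we have $|u|\le U*\E|\chi|\le C/N$. Writing $u_j=u(s-\tau_j)$,
\[
\prod_j(1-u_j)=1-\sum_ju_j+\sum_{j<k}u_ju_k+O\Big(\frac{\nu^2}{N^2}\min\Big(1,\frac\nu N\Big)\Big).
\]
Hence $u=\E\chi+\mu*u-\Delta$, that is, $u=U*\E\chi-U*\Delta$, where
\[
N^2\Delta(s)=N^2\,\E\sum_{j<k}u_ju_k+O(\E[\nu\zeta(s)])+o(1).
\]
This quantity is bounded, and $\E[\nu\zeta(s)]\to0$ as $s\to\infty$.

The function $y(x)=\lambda/(1+b\lambda x)$ solves $y(x)=\lambda-b\int_0^xy^2$. Fix $\delta>0$ and let $e_N(x)$ be the supremum of $|Nu(s)-y(s/N)|$ over $\delta N\le s\le xN$. Since $\sigma^2/2=ab$ and $\E[\nu^2;L>\delta N]\to0$,
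\[
|N^2\Delta(s)-ab\,y(s/N)^2|\le Ce_N(s/N)+o(1)\qquad(2\delta N\le s\le xN).
\]
Convolve with $U$ and use $U([0,s])\sim s/a$. We find that $e=\limsup e_N$ satisfies $e(x)\le C\delta+C\int_\delta^xe$. By Gronwall's lemma, $e(x)\le C\delta\exp(Cx)$. Since $e$ increases as $\delta$ decreases, $e=0$.
\end{proof}

The choice $\chi(s)=q(1-z)\one_{\{L>s\}}$ with $|z|\le1$ gives
\begin{equation}\label{e:yaglom}
N(1-f_{Nx}(z))\longrightarrow\frac\lambda{1+b\lambda x}\qquad\text{whenever }Nmq(1-z)\to\lambda .
\end{equation}
Let $Y_s$ be the number of individuals born after $s$ to mothers born by time $s$. For $\lambda\ge0$, take $\chi(s)=1-\exp(-\lambda\xi((s,\infty))/N)$. Then $N\chi(s)$ differs from $\lambda\xi((s,\infty))$ by at most $C\xi((s,\infty))\min(1,\nu/N)$, and the norm $\|\cdot\|$ of the mean of this error tends to $0$. Thus
\begin{equation}\label{e:line}
N\big(1-\E e^{-\lambda Y_{Nx}/N}\big)\longrightarrow\frac\lambda{1+b\lambda x}.
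\end{equation}
By the continuity theorem for Laplace transforms, $s\P(y_1s\le Z_s\le y_2s)$ and $s\P(y_1s\le Y_s\le y_2s)$ have positive limits for all $0<y_1<y_2$. None of this uses Assumption B.

\begin{lemma}\label{l:surv}
Under Assumption B, $\P(S_s>0)\sim p/(b(1+ps))$ as $s\to\infty$ with $ps$ bounded below.
\end{lemma}

\begin{proof}
If $ps$ converges, this is \eqref{e:yaglom} with $z=0$. If $ps\to\infty$, the lower bound follows by monotonicity in $q$. It remains to show that $Q(s)=\P(Z_s>0)$ satisfies $\limsup sQ(s)\le1/b$.

We have $Q=\mathcal F_\chi Q$ with $\chi(s)=\one_{\{L>s\}}$. Take $\alpha>1/b$ and $\eta\in(0,1)$ with $(1-\eta)^{-1}<b\alpha$. For $t_0\ge0$, let $y(s)=\min(1,\alpha/(s-t_0))$ if $s>t_0$, and $y(s)=1$ otherwise. For large $w=s-t_0$,
\[
\mathcal F_\chi y(s)\le\P(L>\eta w)+1-\E\Big(1-\frac\alpha w\Big)^\nu+\frac{\alpha a}{(1-\eta)w^2}
=\frac\alpha w+\frac{\alpha a}{w^2}\Big(\frac1{1-\eta}-b\alpha+o(1)\Big).
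\]
So $\mathcal F_\chi y(s)\le y(s)$ for $w\ge w_0$, where $w_0$ does not depend on $t_0$. The population dies out almost surely, so we can choose $t_0$ with $Q\le\alpha/w_0$ on $[t_0,\infty)$. Then $Q\le y$ up to time $t_0+w_0$, and hence everywhere by comparison.
\end{proof}

For $|z|<1$, put
\[
r=\frac1{q|1-z|}\ge\frac12,\qquad\kappa_s=1-|f_s(z)| .
\]

\begin{lemma}\label{l:kill}
There are constants $s_0$ and $A_0$, independent of $q$ and $z$, such that
\[
\kappa_s\ge\frac{cs}{(r+s)^2}\quad(s\ge s_0),\qquad\qquad\kappa_s\ge\frac{0.9}{bs}\quad(s\ge A_0r).
\]
\end{lemma}

\begin{proof}
Replacing $z$ by $1-q(1-z)$, we may assume that $q=1$. For large $s$ we have $\P(Z_s=0)\ge1/2$, and so
\[
\kappa_s\ge\tfrac12(1-|f_s|^2)\ge\P(Z_s=0)\operatorname{Re}(1-f_s)\ge\tfrac14\E|1-z^{Z_s}|^2 .
\]
If $k\le r$, then $|1-z^k|\ge k/(2r)$. Since $\P(s/2\le Z_s\le s)\ge c/s$, we get $\kappa_s\ge cs/r^2$ for $s_1\le s\le r$, where $s_1$ is a constant.

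Next, there is a fixed $\delta\in(0,1]$, equal to $1$ in the lattice case, such that $\kappa\ge c/r$ on some interval $[s',s'+\delta)$. If $r\ge r_0:=2s_1+2$, take $s'=r/2$. If $r<r_0$, take $s'=s_*$, chosen to be an integer in the lattice case. Indeed, by (A3) and right-continuity, there is a finite set $F$ whose differences have greatest common divisor $1$, such that $\P(Z_s=k)\ge c$ for all $k\in F$ and $s\in[s_*,s_*+\delta)$. Moreover $|\sum_{k\in F}z^k|<\#F$ on the compact set $\{|z|\le1,\ |1-z|\ge1/r_0\}$. (If the original $q$ stays away from $1$, the new $z$ stays away from the unit circle when $r<r_0$. We can then take $s'=0$ and dispense with (A3).)

Let $u_\lambda$ be the function $u$ associated with $\chi=\lambda\one_{[0,\delta)}$. Then $u_\lambda\le C\lambda$, and $u_\lambda$ increases with $\lambda$. Since $\kappa\ge\mathcal F_0\kappa$, comparison gives $\kappa_{s'+s}\ge u_{c/r}(s)$ for all $s$, if $c$ is small enough. By Lemma \ref{l:scale}, for each $\beta>0$, as $s\to\infty$,
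\[
u_\lambda(s)\ge(1-o(1))\frac\beta{(1+b\beta)s}\qquad\text{uniformly in }\lambda\ge\frac{a\beta}{\delta s}.
\]
A small $\beta$ gives $\kappa_s\ge c/s$ for $s\ge\max(r,s_0)$, with $s_0\ge s_1$ large. A large $\beta$ gives the second bound.
\end{proof}

\subsection{A killed renewal chain}

Derivatives of $f_t$ solve linear equations governed by the sub-Markovian kernel
\[
\mathcal K\phi(t)=\E\sum_j\phi(t-\tau_j)\prod_{l\ne j}|f_{t-\tau_l}(z)| .
\]
This is the usual spine decomposition, the side clades acting as a killing. Let $G=\sum_{k\ge0}\mathcal K^k$, so that $G\phi\le U*\phi$ for $\phi\ge0$. For integers $j\le k$, let $G_{kj}$ be the supremum of $G(t,[j,j+1))$ over $t\in[k,k+1)$. Put
\[
\eps_k=(k+1)^{-1/2}\int_{[0,k+1]}\tau^{3/2}\mu(d\tau).
\]
Since $a<\infty$, we have $\eps_k\le a$ and $\sum_k\eps_k/(k+1)<\infty$.

\begin{lemma}\label{l:green}
With $x=(r+j)/(r+k)$, we have $G_{kj}\le Cx(x^{1/2}+\eps_k)\le Cx$.
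\end{lemma}

\begin{proof}
Choose $\eta\in(0,1)$ such that $(1-y)^{-3/2}\le1+1.6y$ on $[0,\eta]$. Call a step of the chain from $t$ to $t-\tau$ \emph{short} if $\tau\le\eta t$, and let $\mathcal K_0$ be the kernel restricted to short steps. For $V(t)=t^{-3/2}$,
\[
\frac{\mathcal K_0V(t)}{V(t)}\le1+\frac{1.6a}t-\E\sum_j\Big(1-\prod_{l\neq j}|f_{t-\tau_l}|\Big).
\]
Restrict the last expectation to $\{\nu+L\le R\}$, with $R$ large, and apply Lemma \ref{l:kill}. For $t\ge A_1r$ with $A_1$ large, it is at least $0.85\sigma^2/(bt)=1.7a/t$. Thus $\mathcal K_0V\le V$ on $[A_1r,\infty)$. By optional stopping, if $t>\rho\ge A_1r$, the chain started at $t$ reaches $[0,\rho]$ by short steps alone with probability at most $(\rho/t)^{3/2}$. Consequently, its occupation measure $G_0$ before the first long step satisfies
\[
G_0(t,[l,l+1))\le C\Big(\frac{l+1}t\Big)^{3/2}\qquad(l+1\ge A_1r).
\]

Let $\rho\ge A_2r$, with $A_2\ge A_1$ to be chosen large. Let $\psi(t)$ be the probability of reaching $[0,\rho]$ from $t$, and put $\Sigma_k=\sum_{l\le k}\psi_{[l]}$. Decomposing at the first long step, we have for $t>\rho$
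\[
\psi(t)\le(\rho/t)^{3/2}+\int_{(\rho,t]}G_0(t,ds)\int_{(\eta s,s]}\psi(s-\tau)\,\mu(d\tau).
\]
For a given $\tau$, only depths $s<\tau/\eta$ contribute. Hence, for $k>\rho$,
\begin{equation}\label{e:psi}
\psi_{[k]}\le(\rho/k)^{3/2}+C\,\Sigma_k\,k^{-3/2}\int_{(\eta\rho,k+1]}\tau^{3/2}\mu(d\tau).
\end{equation}
Summation gives $\Sigma_k\le C\rho+C\,\Sigma_k\int_{(\eta\rho,\infty)}\tau\,\mu(d\tau)$. For $A_2$ large, the coefficient of $\Sigma_k$ on the right is at most $1/2$, so that $\Sigma_k\le C\rho$. Then \eqref{e:psi} yields $\psi_{[k]}\le(\rho/k)^{3/2}+C\eps_k\rho/k$.

Take $\rho=A_2r+j+1$, so that $G_{kj}\le C\psi_{[k]}$. This proves the lemma for $k>\rho$. For $k\le\rho$, it suffices to note that $x\ge c$ and $G_{kj}\le C$.
\end{proof}

\subsection{Bounds on local probabilities}

From now on $z=e^{-1/n+\ii\theta}$, and $\oint$ denotes integration over $\theta\in[-\pi,\pi]$. We have $M\asymp n/q$ and $r\asymp M/(1+n|\theta|)$. Thus $\oint r^{1/2}\le Cq^{-1/2}$ and, for $\alpha>1$ and $\rho,\rho'>0$,
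\begin{equation}\label{e:int}
\oint r^\alpha\one_{\{r\le\rho\}}\le\frac{C\rho^{\alpha-1}}q,\qquad
\oint\one_{\{r\ge\rho\}}\le\frac C{q\rho},\qquad
\oint r\one_{\{\rho\le r\le\rho'\}}\le\frac Cq\log\Big(2+\frac{\rho'}\rho\Big).
\end{equation}
By Cauchy's formula, $c_t(n)\le Cn^{-l}\oint|f_t^{(l)}|$ whenever $n\ge l$.

\begin{proposition}\label{p:key}
Suppose that Assumptions A and B hold, and let $n\ge2$ and $M\ge1$.
\begin{enumerate}[\upshape a)]
\item For all $t\ge0$, $\oint|f_t''|\le Cq$. If $t\asymp M\to\infty$, then for all large $R$,
\[
\oint|f_t''|\one_{\{|\theta|\ge R/n\}}\le q\,(CR^{-1/5}+o(1)).
\]
\item If $\E L^2<\infty$, then $\int_{RM}^\infty c_t(n)\,dt\le o_R(1)/n$, where $o_R(1)\to0$ as $R\to\infty$, uniformly in $n$ and $q$.
\item If $\E\nu^{i+1}<\infty$ and $n>i$, then for each $\eps\in(0,1)$, as $M\to\infty$,
\[
\int_0^{\eps M}(1+t)^{-i}c_t(n)\,dt\le\big(C\eps^{\lfloor i\rfloor+1-i}+o(1)\big)\frac{M^{-i}}n .
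\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Preliminary bounds.} For a given life, put
\[
X_l(s)=\sum_j|f^{(l)}_{s-\tau_j}|,\qquad X=X_1,\qquad\Pi(s)=\exp\Big(-\sum_j\kappa_{s-\tau_j}\Big).
\]
Differentiate the equation $f_s=\E[(1-q(1-z)\one_{\{L>s\}})\prod_jf_{s-\tau_j}]$. We have $|f_s|\le e^{-\kappa_s}$, and omitting one factor from $\Pi$ multiplies it by at most $e$. Hence $|f^{(l)}|\le h_l+\mathcal K|f^{(l)}|$, and so $|f^{(l)}|\le Gh_l$. Here $h_1=q\P(L>\cdot)$ and, for $l\ge2$,
\begin{equation}\label{e:hl}
h_l(s)=C\sum_{\substack{d\ge2\\k_1+\dots+k_d=l}}\E\big[\Pi X_{k_1}\cdots X_{k_d}\big]
+Cq\sum_{\substack{d\ge1\\k_1+\dots+k_d=l-1}}\E\big[\one_{\{L>s\}}\Pi X_{k_1}\cdots X_{k_d}\big],
\end{equation}
all the $k_j$ being positive. Put $v=Gh_1$, a majorant of $|f'|$. Since $2q\one_{\{L>s\}}X\le q^2\one_{\{L>s\}}+X^2$,
\begin{equation}\label{e:f2}
|f''|\le Cqv+C\,\E G[X^2\Pi].
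\end{equation}
By Lemma \ref{l:green}, $G_{kj}\le Cx^{3/4}$. By Assumption B, $\sum_j(1+j)^{3/4}\P(L>j)<\infty$. Therefore
\begin{equation}\label{e:v}
v_{[k]}\le Cq\Big(\frac r{r+k}\Big)^{3/4},\qquad X\le Cq\nu,\qquad\|X^2\|\le Cq^2\nu^2r .
\end{equation}
The Schwarz--Pick inequality gives $|f_s'|\le(1-|f_s|^2)/(1-|z|^2)\le Cn\kappa_s$. So, for every fixed $\alpha>0$,
\begin{equation}\label{e:pick}
X\Pi^\alpha\le C\min(q\nu,n)\le Cn\min(1,\nu/M).
\end{equation}

The main point is that a large number of children improves the last bound in \eqref{e:v}:
\begin{equation}\label{e:life}
\|X^2\Pi^{1/2}\|\le Cq^2\nu^2\big(1+r\min(1,r/\nu)^{1/5}\big).
\end{equation}
Only the case $r<\nu$ needs a proof. Let $\delta=(r/\nu)^{2/5}$, and split $X(s)$ into three sums according to the depth $s-\tau_j$.
\begin{itemize}
\item Depths at most $\max(s_0,\delta r)$ give a sum whose square has norm at most $Cq^2\nu^2(1+\delta r)$.
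\item Among the other depths, those larger than $r/\delta$ give a sum whose square has norm at most $Cq^2\nu^2r\delta^{1/2}$, by \eqref{e:v}.
\item Let $J(s)$ be the number of remaining children. Each of them has $\kappa\ge c\delta/r$, by Lemma \ref{l:kill}. Their contribution to $X^2\Pi^{1/2}$ is thus at most $Cq^2J^2e^{-c\delta J/r}\le Cq^2Jr/\delta$, and $\|J\|\le C\nu r/\delta$.
\end{itemize}
Since $\delta\le\delta^{1/2}=(r/\nu)\delta^{-2}=(r/\nu)^{1/5}$, the bound \eqref{e:life} follows.

\medskip
a) For $r\ge1+t$, we use the bound $|f_t''|\le Cq^2(1+t)$, which follows from \eqref{e:f2} and \eqref{e:v}. Now let $r\le1+t$, and split $X^2\Pi(s)$ according to whether $s\ge2L$.

If $s\ge2L$, then $X(s)\le Cq\nu(r/(r+s))^{3/4}$. By Lemma \ref{l:green}, this part contributes at most $Cq^2\nu^2r^{3/2}(r+t)^{-1/2}$ to $G[X^2\Pi](t)$.

For the part $s<2L$, put $\ell_t=\min(1,L/(1+t))$. The relevant entries of $G$ are at most $Cr/(r+t)+C\ell_t$. By \eqref{e:v} and \eqref{e:life}, this part contributes at most
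\[
Cq^2\Big(\frac{\nu^2r^2}{r+t}+\ell_t\nu^2+\ell_t\nu^{9/5}r^{6/5}\Big).
\]
Assumption B gives $\E\ell_t^{10}\le C(1+t)^{-2}$, so $\E[\ell_t\nu^{9/5}]\le C(1+t)^{-1/5}$ by H\"older's inequality. Inserting these bounds and \eqref{e:v} in \eqref{e:f2}, we obtain
\[
|f_t''|\le Cq^2\big(r^{6/5}(1+t)^{-1/5}+\E[\nu^2\ell_t]\big)\qquad(r\le1+t).
\]
Here $\E[\nu^2\ell_t]\to0$ as $t\to\infty$. Both claims now follow from \eqref{e:int}, since $|\theta|\ge R/n$ implies $r\le CM/R$.

\medskip
b) Lemma \ref{l:green} and the bound $r\le CM$ give, for $\phi\ge0$,
\begin{gather}
\|G\phi\|\le C\sum_j(r+j)\phi_{[j]},\notag\\
\sum_{k\ge RM-1}(G\phi)_{[k]}\le o_R(1)\sum_j(r+j)\phi_{[j]}+C\sum_{j>\sqrt RM}(r+j)\phi_{[j]}.\label{e:col}
\end{gather}
Apply the lemma and these two bounds to $h_1$. Since $\E L^2<\infty$, we get
\begin{equation}\label{e:v2}
v_{[k]}\le\frac{Cqr}{r+k},\qquad\|v\|\le Cqr,\qquad\sum_{k\ge RM-1}v_{[k]}\le o_R(1)\,qr .
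\end{equation}
We must show that $\oint\int_{RM}^\infty|f_t''|\,dt\le o_R(1)\,n$. The term $qv$ in \eqref{e:f2} contributes at most $o_R(1)q^2M\le o_R(1)n$. By \eqref{e:col}, it remains to prove that
\begin{equation}\label{e:goal}
\oint\E\sum_j(r+j)(X^2\Pi)_{[j]}\le Cn,
\end{equation}
and that the terms $j>\sqrt RM$ contribute $o_R(1)n$ to it. Note that $\oint q^2r^2\le Cn$.

If $j\ge2L$, then $(r+j)X_{[j]}\le C\nu qr$. By \eqref{e:v2}, these terms add up to at most $C\nu^2q^2r^2$, and those with $j>\sqrt RM$ to at most $o_R(1)\nu^2q^2r^2$.

The terms $j<2L$ add up to at most $C\nu^2q^2r^2+2L\|X^2\Pi\|$. Put $\delta=\min(1,\sqrt{r/M})$. Write $X=X_{\rm I}+X_{\rm II}$, where $X_{\rm I}$ collects the depths at most $\max(s_0,\delta r)$. Then $X_{\rm I}\Pi\le Cn$ by \eqref{e:pick}, and $\|X_{\rm I}\|\le Cq\nu(1+\delta r)$. At the other depths, \eqref{e:v2} and Lemma \ref{l:kill} give $|f'_s|\le Cqr\kappa_s/\delta$. So $X_{\rm II}\Pi\le Cqr/\delta$, while $\|X_{\rm II}\|\le C\nu qr$. Hence
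\[
\|X^2\Pi\|\le C\nu q^2(M+r^{3/2}M^{1/2}),\qquad\oint\|X^2\Pi\|\le C\nu n .
\]
The terms $j<2L$ therefore contribute at most $Cn\,\E[\nu^2+\nu L]$ to \eqref{e:goal}, and this expectation is finite. For $j>\sqrt RM$ it is restricted to $\{2L>\sqrt R\}$, which makes it $o_R(1)$.

\medskip
c) Put $K=\lfloor i\rfloor+2$. If $K=2$, part a) gives $c_t(n)\le C/(nM)$, and the claim follows. Let $K\ge3$, so that $i\ge1$ and $\E\nu^{K-1}<\infty$. From \eqref{e:hl} and $Gh_l\le U*h_l$, induction gives, on the whole open unit disc,
\begin{equation}\label{e:sup}
|f_t^{(l)}|\le Cq^l(1+t)^{l-1}\qquad(1\le l\le K-1).
\end{equation}
We claim that for $2\le l\le K$,
\begin{equation}\label{e:L1}
\oint|f_t^{(l)}|\le Cq^{l-1}(1+t)^{l-2}+C\one_{\{l=K\}}\oint\E G[X^K\Pi](t).
\end{equation}
The case $l=2$ is a). Let $l\ge3$, and consider a term of \eqref{e:hl} in which some $k_j\ge2$, so that $d\le K-1$. Bound $\Pi$ by $1$ and $G$ by $U$. Integrate the factor $X_{k_j}$ in $\theta$ using the induction hypothesis, and bound the other factors by \eqref{e:sup}. This term contributes at most $Cq^{l-1}(1+t)^{l-2}$. The remaining terms contribute at most $C\,\E G[X^l\Pi]$ and $Cq\,\E G[X^{l-1}\Pi]$. For $2\le d\le K-1$, \eqref{e:v} gives $G[X^d](t)\le Cq^d\nu^d\min(r,1+t)$. So $\oint\E G[X^d](t)\le Cq^{d-1}(1+t)$ by \eqref{e:int}, and \eqref{e:L1} follows.

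For $n\ge K$, we deduce that
\[
c_t(n)\le\frac C{nM}\Big(\frac{1+t}M\Big)^{K-2}+Cn^{-K}\oint\E G[X^K\Pi](t).
\]
The only other possibility is $n=K-1$, and then the first term alone bounds $c_t(n)$, by \eqref{e:sup} at $z=0$. This first term contributes at most $C(\eps+1/M)^{K-1-i}M^{-i}/n$ to the integral, as required.

For the second term, put $\Xi=X^2\Pi^{1/2}$. By \eqref{e:pick}, $X^K\Pi\le Cn^{K-2}\min(1,\nu/M)^{K-2}\,\Xi$. By Lemma \ref{l:green}, $\sum_{k\ge j}G_{kj}/(1+k)\le C\log(2+r/(1+j))$. We also have $\Xi\le Cq^2\nu^2$ and $\sum_j\log_+^2(r/(1+j))\le Cr$. The Cauchy--Schwarz inequality and \eqref{e:life} thus give
\[
\int_0^\infty\frac{G\Xi(t)}{1+t}\,dt\le C\|\Xi\|+C\big(rq^2\nu^2\|\Xi\|\big)^{1/2}\le Cq^2\nu^2\big(r^{1/2}+r\min(1,r/\nu)^{1/10}\big).
\]
By \eqref{e:int}, the integral of the right side in $\theta$ is at most $Cq\nu^2\log(2+M/\nu)$. Since $(1+t)^{-i}\le(1+t)^{-1}$, the second term contributes at most
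\[
\frac C{nM}\,\E\big[\nu^2\min(1,\nu/M)^{K-2}\log(2+M/\nu)\big]=\frac{CM^{-i}}n\,\E\big[\nu^{i+1}\omega(\nu/M)\big],
\]
where $\omega(y)=y^{1-i}\min(1,y)^{K-2}\log(2+1/y)$. Since $K-2>i-1\ge0$, the function $\omega$ is bounded and vanishes at $0$. The last expectation tends to $0$ by dominated convergence.
\end{proof}

\end{document}
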